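\documentclass[journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\hcc}{\widehat{\boldsymbol{c}}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\VV}{\boldsymbol{V}}
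\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\ZZ}{\boldsymbol{Z}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\eA}{\e_{A}}
\newcommand{\eB}{\e_{B}}
\newcommand{\ehA}{\e_{\hA}}
\newcommand{\ehB}{\e_{\hB}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\GFq}{\mathrm{GF}(q)}
\newcommand{\eop}{\hfill$\blacksquare$}

\title{Reversed Maximum-Likelihood Coding and a Short Proof of the
Coding Theorems for Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a result of Muramatsu
and Miyake: $q$-ary matrices of logarithmic column weight have the hash
property, and every ensemble with that property attains the Slepian-Wolf,
Gel'fand-Pinsker, Wyner-Ziv and One-helps-one limits under
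maximum-likelihood (ML) coding. The main step reverses the ML encoder.
At the price of a constant factor in the error probability, one may choose
the encoder's output first, independently of the hash functions, and
compute its bin afterwards. One Chernoff bound then replaces the method of
types, and one Fourier estimate handles the sparse matrices.
\end{abstract}
\begin{IEEEkeywords}
Shannon theory, hash property, sparse matrix, maximum-likelihood coding,
change of measure, coding with side information
\end{IEEEkeywords}

\section{Introduction}

The purpose of this paper is to simplify the proof, due to Muramatsu and
Miyake~\cite{MM}, that sparse matrices with maximum-likelihood (ML) coding
achieve the optimal rates of the Slepian-Wolf problem~\cite{SW}, the
Gel'fand-Pinsker problem~\cite{GP}, the Wyner-Ziv problem~\cite{WZ}, and
the One-helps-one problem~\cite{Wy,AK}. Their result has two parts: an
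ensemble of sparse matrices has the hash property, and the hash property
implies the coding theorems. We prove both, for the same codes and the same
class of ensembles, linear or not. The proof in \cite{MM} has twenty-seven
lemmas.\footnote{Statements and numbers quoted from \cite{MM} refer to its
arXiv text. The journal version may differ.}
Ours has four, and it uses no result from the works cited below.

The simplification comes from the following steps.
\begin{itemize}
\item
The ML encoder is reversed (Lemma~\ref{lem:rev}). Its output depends on the
function that the decoder also uses, and this dependence is the main
difficulty. We remove it once, for all the encoders and for an arbitrary
error event. Each coding theorem with an ML encoder then reduces in a few
lines to lossless source coding with side information.

The idea of choosing a sequence first and its bin afterwards is that of
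Renes and Renner~\cite{RR} and of Yassaee, Aref and Gohari~\cite{YAG}. It
is developed for hash ensembles in \cite{CRNG,MM16}. Those works give
concise proofs for encoders that {\em sample} from a bin, and so do not
cover the ML encoder; the codes of \cite{LLL} are also different. For the
ML encoder we use a one-sided comparison in place of closeness in total
variation. Its two ingredients, a short list of the most likely sequences
and a second-moment bound, come from \cite[Lemmas 2 and 5]{MM} and from the
Gel'fand-Pinsker proof there.

\item
Types are not used. We record only the exponential cost of a change of
measure to the memoryless distribution. One tail bound
(Lemma~\ref{lem:tail}), of the kind proved by Holenstein and
Renner~\cite{HR}, controls encoding, decoding and distortion.

\item
The hash property is shown to be equivalent to the strong hash property of
\cite{MMs} (Lemma~\ref{lem:nbr}). That the strong property implies the
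original one, and is preserved by pairing, is shown in \cite{MMs}. The
converse takes two lines. It removes all assumptions on pairs of ensembles.
It also gives the Slepian-Wolf theorem with the plain ML decoder, whereas
\cite{MMs} uses a minimum-divergence decoder or restricts the ML decoder to
typical sequences.

\item
The hash property of sparse matrices is read off from the single inequality
(\ref{eq:walk}), which replaces \cite[Lemmas 11--19]{MM}. The Fourier
formula behind it is the one used in \cite{MM}. We estimate it in the
classical way for the random walk on a hypercube~\cite{Dia}; see also
\cite{NR}, where the binary ensemble is studied for another purpose.
\end{itemize}

Our conditions on the rate parameters follow from those of \cite{MM}, with
one qualification. The Gel'fand-Pinsker theorem needs an inequality that
the proof in \cite{MM} uses but the statement there omits. This inequality
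does not affect the achievable rates. The Appendix compares the conditions
and shows by an example that the inequality cannot be dropped.

\section{Definitions and Notations}

Alphabets are finite, $\log$ has base $2$, and limits are taken as the
block length $n$ tends to infinity. Sequences are written in boldface. A
distribution such as $\mu_{UV}$ or $\mu_{U|V}$ also denotes its memoryless
extension, and $E_\mu$ is expectation under it. A conditional distribution
given a letter of probability zero is fixed arbitrarily. The indicator of a
statement is $\chi(\cdot)$.

An {\em ensemble} is, for each $n$, a random function $A$ from $\U^n$ to a
finite set $\im\A$ of {\em labels}, where $|\U|\ge2$. We write $A\uu$ for
its value and put
\[
 M_A\equiv|\im\A|,\qquad
 R_A\equiv\lim\frac{\log M_A}{n},\qquad
 p_A(\uu,\uu')\equiv P(A\uu=A\uu').
\]
The limit $R_A$ is assumed to exist and is called the {\em rate}. Different
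ensembles are always independent. For two ensembles on $\U^n$, the pair
$AB$ maps $\uu$ to $(A\uu,B\uu)$ and has label set $\im\A\times\im\B$.

The {\em bin} of a label $\cc$ is $\{\uu:A\uu=\cc\}$. The {\em ML coding
function} for $\mu_{U|V}$ is
\[
 g_A(\cc|\vv)\equiv\arg\max_{\uu:\,A\uu=\cc}\mu_{U|V}(\uu|\vv).
\]
Ties are resolved by a fixed order on $\U^n$, such as the lexicographic
order, and an empty bin gives a fixed default sequence. We omit $\vv$ when
$V$ is constant.

\begin{df}
Let $\e\ge0$. A random sequence $\bS$ of length $n$ is
{\em $\e$-dominated} by $\mu_S$ if, for all functions $f=f_n$ with values
in $[0,1]$,
\[
 \limsup\frac1n\log E_\mu f<-\e
 \quad\Longrightarrow\quad
 Ef(\bS)\to0.
\]
\end{df}

A memoryless sequence is $0$-dominated by its own distribution. Domination
is preserved when $\e$ is increased or a component of $\bS$ is discarded.
It is also preserved when the output of a memoryless channel with input
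$\bS$ is appended to $\bS$, and $\mu_S$ is extended by the same channel: to
see this, average $f$ over the channel output.

\section{$(\alpha,\beta)$-hash Property}

This section recalls the hash property and states the four lemmas. They are
proved in Section~\ref{sec:pf-lem}.

\subsection{Formal definition}

\begin{df}[\cite{MM}]
An ensemble $A$ has the {\em hash property} if there are sequences
$\alpha_A\to1$ and $\beta_A\to0$ such that, for all $\T,\T'\subset\U^n$,
\begin{equation}
 \sum_{\uu\in\T,\,\uu'\in\T'}p_A(\uu,\uu')
 \le|\T\cap\T'|+\frac{|\T||\T'|\alpha_A}{M_A}
 +\min\{|\T|,|\T'|\}\beta_A.
 \tag{H}\label{eq:H}
\end{equation}
\end{df}

In \cite{MM} the labels form a subset of $\U^l$ that is required to have
the same exponential size as $\U^l$. Hence the rate $(l/n)\log|\U|$ used
there agrees asymptotically with $R_A$. Universal classes of hash
functions~\cite{CW} satisfy (\ref{eq:H}) with $\alpha_A=1$, $\beta_A=0$.

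\begin{lem}\label{lem:nbr}
An ensemble $A$ has the hash property if and only if there are
$\alpha_A\to1$, $\beta_A\to0$ and, for each $\uu$, a set
$\N_A(\uu)\subset\U^n\setminus\{\uu\}$ of {\em neighbors} such that
\begin{equation}
 \sum_{\uu'\in\N_A(\uu)}p_A(\uu,\uu')\le\beta_A,
 \qquad
 p_A(\uu,\uu')\le\frac{\alpha_A}{M_A}
 \quad\text{for }\uu'\notin\N_A(\uu)\cup\{\uu\}.
 \tag{N}\label{eq:N}
\end{equation}
Condition (\ref{eq:N}) implies (\ref{eq:H}) with the same $\alpha_A$ and
$\beta_A$. If $A$ and $B$ have the hash property, so does $AB$.
\end{lem}

From now on $\alpha_A$ and $\beta_A$ satisfy both (\ref{eq:H}) and
(\ref{eq:N}).

\subsection{Basic lemmas}

The next lemma is a law of large numbers for dominated sequences.

\begin{lem}\label{lem:tail}
Let $\bS$ be $\e$-dominated by $\mu_S$ and let $2\sqrt{\e}<r\le1$. If
$\phi\ge0$ is a function of one letter with $E_\mu2^{\phi(S)}\le2$, then
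\[
 P\biggl(\Bigl|\frac1n\sum_{i=1}^n\phi(S_i)-E_\mu\phi(S)\Bigr|>r\biggr)\to0.
\]
In particular, if $\bS=(\UU,\VV)$, then with probability tending to one
\begin{equation}
 \Bigl|\frac1n\log\frac1{\mu_{U|V}(\UU|\VV)}-H(U|V)\Bigr|\le r\log|\U|.
 \label{eq:aep}
\end{equation}
\end{lem}

The last two lemmas treat ML decoding and ML encoding. In both, $A$ has the
hash property.

\begin{lem}[Decoding]\label{lem:dec}
Let $(\UU,\VV)$ be $\e$-dominated by $\mu_{UV}$ and independent of $A$. If
\[
 R_A>H(U|V)+2\sqrt{\e}\log|\U|,
\]
then $P(g_A(A\UU|\VV)\ne\UU)\to0$.
\end{lem}

\begin{lem}[Reversal]\label{lem:rev}
Let $\VV$ be $\e$-dominated by $\mu_V$, let $\cc$ be uniform on $\im\A$,
and let $A,\cc,\VV$ be independent. Assume that
\[
 R_A=H(U|V)-\e',\qquad \e'>2\sqrt{\e}\log|\U|.
\]
For a fixed positive integer $K$ and large $n$, let $\cL(\vv)$ consist of
the $KM_A$ most likely sequences under $\mu_{U|V}(\cdot|\vv)$, with ties
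resolved as in $g_A$. Draw $\UU^*$ uniformly from $\cL(\VV)$, using fresh
randomness. Then the following hold.
\begin{enumerate}
\item[(a)] $(\UU^*,\VV)$ is $(\e+\e'+2\sqrt{\e}\log|\U|)$-dominated by
$\mu_{UV}$.
\item[(b)] Let $f=f_n$ take values in $[0,1]$. If
$Ef(A,A\UU^*,\UU^*,\VV)\to0$ for every fixed $K$, then
\[
 Ef(A,\cc,g_A(\cc|\VV),\VV)\to0.
\]
\end{enumerate}
\end{lem}

We always take $f$ to be the conditional probability of a failure, given
the four arguments. Part (b) then says that, in proving that failures are
rare, we may replace the encoder's output by $\UU^*$ and the label $\cc$ by
$A\UU^*$. We call this {\em reversing} the encoder. Afterwards the
sequences are independent of all the functions, so Lemma~\ref{lem:dec}
applies.

\section{Hash Property for Ensemble of Matrices}

We use the ensemble of \cite{MM}, which extends the binary one of
MacKay~\cite{Mac}. Let $\U\equiv\GFq$ and $l/n\to R>0$. The $l\times n$
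matrix $A$ has independent columns. Each column is a sum of $\tau$
independent {\em steps}, where a step is a uniformly chosen vector of
$\U^l$ with exactly one nonzero entry. Thus every column has weight at most
$\tau$. The label set $\im\A$ consists of all possible values of $A\uu$.
Let $w(\uu)$ be the Hamming weight, and for $\xi>0$ put
\[
 \alpha_A\equiv M_A\max_{w(\uu)>\xi l}P(A\uu=\zero),
 \qquad
 \beta_A\equiv\sum_{1\le w(\uu)\le\xi l}P(A\uu=\zero).
\]
These are the spectrum parameters of \cite[Theorem 2]{MM}, which asserts
the following for a suitable even $\tau=O(\log n)$.

\begin{thm}\label{thm:sparse}
There is $\xi>0$, depending only on $q$ and $R$, such that for every even
$\tau=\tau(n)\ge(2/\xi)\ln n$ the ensemble has the hash property with the
above $\alpha_A$ and $\beta_A$. Moreover $M_A=(1+o(1))q^l/d$, where $d=2$
if $q=2$ and $d=1$ otherwise. In particular $R_A=R\log q$.
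\end{thm}

The proof is in Section~\ref{sec:pf-sparse}.

\section{Coding Theorems}

The codes in this section are those of \cite{MM}. Sources and channels are
stationary and memoryless, and all the parameters $\eA,\eB,\ehA,\ehB$ are
positive. Each ensemble is assumed only to have the hash property and the
stated rate. By Theorem~\ref{thm:sparse}, sparse matrices can be used
throughout. In each theorem, $\delta>0$ is arbitrary and the conclusion
holds for all sufficiently large $n$. The proofs are in
Sections~\ref{sec:pf-sw}--\ref{sec:pf-oho}.

\subsection{Slepian-Wolf Problem}

Let $A$ and $B$ be ensembles on $\X^n$ and $\Y^n$. The encoders send $A\xx$
and $B\yy$. The decoder outputs a pair with these labels that maximizes
$\mu_{XY}$.

\begin{thm}\label{thm:sw}
If $R_A>H(X|Y)$, $R_B>H(Y|X)$ and $R_A+R_B>H(X,Y)$, then some $A$ and $B$
in the ensembles have error probability less than $\delta$.
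\end{thm}

\subsection{Gel'fand-Pinsker Problem}

A channel $\mu_{Y|XZ}$ has a state $Z$ known to the encoder. Fix
$\mu_{XW|Z}$ and let $\mu_{XYZW}\equiv\mu_Z\mu_{XW|Z}\mu_{Y|XZ}$. Take
ensembles $A,B$ on $\W^n$ and $\hA$ on $\X^n$ with
\[
 R_A=H(W|Y)+\eA,\quad
 R_B=I(W;Y)-I(W;Z)-\eB,\quad
 R_{\hA}=H(X|Z,W)-\ehA.
\]
The code is specified by $A,B,\hA$ and labels $\cc$ of $A$ and $\hcc$ of
$\hA$. The message $\mm$ is uniform on $\im\B$, so the rate of the code is
$R_B$. The encoder computes
\[
 \ww\equiv g_{AB}(\cc,\mm|\zz),\qquad \xx\equiv g_{\hA}(\hcc|\zz,\ww),
\]
using $\mu_{W|Z}$ and $\mu_{X|ZW}$, and transmits $\xx$. The decoder
outputs $Bg_A(\cc|\yy)$, using $\mu_{W|Y}$.

\begin{thm}\label{thm:gp}
Let $\e\equiv\eB-\eA>0$ and assume that
\begin{align}
 \ehA&>2\sqrt{\e}\log|\X|,\label{eq:gp1}\\
 \eA&>2\sqrt{\e+2\ehA}\,\log|\W|.\label{eq:gp2}
\end{align}
Then some $A,B,\hA$, with $\cc$ in the image of $A$ and $\hcc$ in the image
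of $\hA$, have error probability less than $\delta$.

If $X$ is a function of $(Z,W)$, omit $\hA$ and compute $\xx$ letter by
letter. The conclusion then holds under the single condition
$\eA>2\sqrt{\e}\log|\W|$.
\end{thm}

Choosing $\e$, then $\ehA$, then $\eA$ small makes $\eB$ as small as we
wish. The case $|\Z|=1$, $W=X$ is the channel coding theorem
\cite[Theorem 4]{MM}.

\subsection{Wyner-Ziv Problem}

The encoder observes $X$ and the decoder observes $Z$. Fix a distortion
measure $\rho:\X\times\W\to[0,\rho_{\max}]$, a test channel $\mu_{Y|X}$ and
a function $\psi:\Y\times\Z\to\W$. Let $\mu_{XYZ}\equiv\mu_{XZ}\mu_{Y|X}$
and $D\equiv E_\mu\rho(X,\psi(Y,Z))$. Take ensembles $A,B$ on $\Y^n$ with
\[
 R_A=H(Y|X)-\eA,\qquad R_B=I(X;Y)-I(Y;Z)+\eB,
\]
and a label $\cc$ of $A$. The encoder computes $\yy\equiv g_A(\cc|\xx)$,
using $\mu_{Y|X}$, and sends $B\yy$ at rate $R_B$. The decoder computes
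$g_{AB}(\cc,B\yy|\zz)$, using $\mu_{Y|Z}$, and applies $\psi$ letter by
letter to this sequence and $\zz$.

\begin{thm}\label{thm:wz}
If $\eB>\eA+2\sqrt{\eA}\log|\Y|$, then some $A,B,\cc$ have expected
distortion per letter at most $D+2\rho_{\max}\sqrt{\eA}+\delta$.
\end{thm}

The case $|\Z|=1$, $\psi(y,z)=y$ is the lossy source coding theorem
\cite[Theorem 6]{MM}.

\subsection{One-helps-one Problem}

Two encoders observe $X$ and $Y$, and only $X$ is to be reproduced. Fix
$\mu_{Z|Y}$ and let $\mu_{XYZ}\equiv\mu_{XY}\mu_{Z|Y}$. Take ensembles
$\hB$ on $\X^n$ and $A,B$ on $\Z^n$ with
\[
 R_{\hB}=H(X|Z)+\ehB,\quad R_A=H(Z|Y)-\eA,\quad R_B=I(Y;Z)+\eB,
\]
and a label $\cc$ of $A$. The first encoder sends $\hB\xx$. The second
computes $\zz\equiv g_A(\cc|\yy)$, using $\mu_{Z|Y}$, and sends $B\zz$. The
rates are $R_{\hB}$ and $R_B$. The decoder outputs
$g_{\hB}(\hB\xx\,|\,g_{AB}(\cc,B\zz))$, using $\mu_Z$ and then $\mu_{X|Z}$.

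\begin{thm}\label{thm:oho}
If $\eB>\eA+2\sqrt{\eA}\log|\Z|$ and $\ehB>2\sqrt{\eA}\log|\X|$, then some
$A,B,\hB,\cc$ have error probability less than $\delta$.
\end{thm}

\section{Proof of Lemmas and Theorems}

In the proofs of the coding theorems, the functions are drawn from their
ensembles and the shared labels are drawn uniformly, all independently. It
suffices to bound the error probability or distortion averaged over these
choices, since some choice is no worse than the average.

\subsection{Proof of Lemmas \ref{lem:nbr}--\ref{lem:rev}}
\label{sec:pf-lem}

We drop the subscript $A$ where no confusion can arise.

{\it Proof of Lemma \ref{lem:nbr}:}
Assume (\ref{eq:N}). For each $\uu$, the sum of $p(\uu,\uu')$ over
$\uu'\in\T'$ is at most $\chi(\uu\in\T')+|\T'|\alpha/M+\beta$. By symmetry
we may assume $|\T|\le|\T'|$, and summing over $\uu\in\T$ gives
(\ref{eq:H}).

Conversely, assume (\ref{eq:H}), where we may take $0<\beta<1$ for large
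$n$. Let $\N(\uu)$ be the set of $\uu'\ne\uu$ with
$(1-\sqrt\beta)\,p(\uu,\uu')>\alpha/M$, and let $\sigma$ be the sum of
$p(\uu,\uu')$ over this set. Then (\ref{eq:H}) for $\{\uu\}$ and $\N(\uu)$
gives
\[
 \sigma\le|\N(\uu)|\alpha/M+\beta\le(1-\sqrt\beta)\sigma+\beta,
\]
so $\sigma\le\sqrt\beta$. Thus (\ref{eq:N}) holds with parameters
$\alpha/(1-\sqrt\beta)$ and $\sqrt\beta$.

Finally, $p_{AB}=p_Ap_B$. So the sets $\N_A(\uu)\cup\N_B(\uu)$ satisfy
(\ref{eq:N}) for $AB$, with parameters $\alpha_A\alpha_B$ and
$\beta_A+\beta_B$.
\eop

{\it Proof of Lemma \ref{lem:tail}:}
For $x\ge0$ and $|s|\le1/2$,
\[
 e^{sx}-1-sx\le4s^2\Bigl(e^{x/2}-1-\frac x2\Bigr)\le\frac{s^2}2(e^x-1).
\]
The first inequality is a comparison of power series. The second holds
because $e^x-1-8(e^{x/2}-1-x/2)$ vanishes at $0$ and has derivative
$(e^{x/2}-2)^2$. Taking $x=\phi\ln2$ gives
\[
 E_\mu2^{s\phi}\le1+s\ln2\,E_\mu\phi+s^2/2\le2^{sE_\mu\phi+s^2}.
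\]
By the Chernoff bound with $s=\pm r/2$, the event in the lemma has
$\mu$-probability at most $2\cdot2^{-nr^2/4}$. Since $r^2/4>\e$, domination
gives the first claim.

For (\ref{eq:aep}), take $\phi(u,v)\equiv-\log\mu_{U|V}(u|v)/\log|\U|$.
Since $E_\mu[1/\mu_{U|V}(U|V)]\le|\U|$ and $\log|\U|\ge1$, Jensen's
inequality gives $E_\mu2^\phi\le|\U|^{1/\log|\U|}=2$.
\eop

{\it Proof of Lemma \ref{lem:dec}:}
Choose $r>2\sqrt\e$ with $h\equiv H(U|V)+r\log|\U|<R_A$. With probability
tending to one, at most $2^{nh}$ sequences are at least as likely as $\UU$
given $\VV$. This follows from (\ref{eq:aep}) if $r\le1$, and is trivial if
$r>1$. An error requires one of these sequences, other than $\UU$, to have
the label $A\UU$. By independence and (\ref{eq:N}), this has conditional
probability at most $2^{nh}\alpha/M+\beta\to0$.
\eop

{\it Proof of Lemma \ref{lem:rev}:}
(a) Write $H\equiv H(U|V)$ and $\Delta_0\equiv2\sqrt\e\log|\U|$. Let $f$
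take values in $[0,1]$, with $E_\mu f\le2^{-n(\e+\e'+\Delta_0+2\gamma)}$
for some $\gamma>0$ and all large $n$. We must show that
$Ef(\UU^*,\VV)\to0$. Choose $\Delta$ with
$\Delta_0<\Delta<\min\{\e',\Delta_0+\gamma\}$, and note that
$\Delta<\e'\le H\le\log|\U|$. Call $\vv$ {\em good} if the set
\[
 \T(\vv)\equiv\bigl\{\uu:
 2^{-n(H+\Delta)}\le\mu_{U|V}(\uu|\vv)\le2^{-n(H-\Delta)}\bigr\}
\]
has probability at least $1/2$ under $\mu_{U|V}(\cdot|\vv)$. Pass $\VV$
through the channel $\mu_{U|V}$ and apply (\ref{eq:aep}) with
$r=\Delta/\log|\U|$. This shows that $\VV$ is good with probability tending
to one.

For good $\vv$ and large $n$ we have
$|\T(\vv)|\ge2^{n(H-\Delta)-1}\ge KM$, because $\Delta<\e'$. Hence every
member of $\cL(\vv)$ has probability at least $2^{-n(H+\Delta)}$, and for
all $\uu$
\[
 P(\UU^*=\uu\,|\,\VV=\vv)\le\frac{2^{n(H+\Delta)}}{M}\mu_{U|V}(\uu|\vv)
 =2^{n(\e'+\Delta+o(1))}\mu_{U|V}(\uu|\vv).
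\]
So $F(\vv)\equiv\chi(\vv\text{ is good})\,E[f(\UU^*,\vv)\,|\,\VV=\vv]$
satisfies $E_\mu F\le2^{-n(\e+\gamma-o(1))}$. Since $\VV$ is
$\e$-dominated, $EF(\VV)\to0$. Therefore $Ef(\UU^*,\VV)\to0$.

(b) Fix $\vv$, put $\cL\equiv\cL(\vv)$, and let $J$ be the number of bins
that meet $\cL$. If the bin of $\cc$ meets $\cL$, then its most likely
member $\uu=g_A(\cc|\vv)$ lies in $\cL$, and $\cc=A\uu$. Hence, for every
$A$,
\begin{equation}
 \frac1M\sum_{\cc}f(A,\cc,g_A(\cc|\vv),\vv)
 \le1-\frac JM+\frac K{|\cL|}\sum_{\uu\in\cL}f(A,A\uu,\uu,\vv).
 \label{eq:rev}
\end{equation}
By the Cauchy-Schwarz inequality,
$J\ge|\cL|^2/\sum_{\uu,\uu'\in\cL}\chi(A\uu=A\uu')$. Jensen's inequality
and (\ref{eq:H}) then give
\[
 \frac{EJ}M\ge\frac1{\alpha+(1+\beta)/K}\to\frac K{K+1}.
\]
Average (\ref{eq:rev}) over $A$ and $\VV$. The last term becomes
$KEf(A,A\UU^*,\UU^*,\VV)$, which tends to zero. So the upper limit of
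$Ef(A,\cc,g_A(\cc|\VV),\VV)$ is at most $1/(K+1)$, for every $K$.
\eop

\subsection{Proof of Theorem \ref{thm:sparse}}
\label{sec:pf-sparse}

The exponent of the volume of a Hamming ball tends to zero with its
relative radius. So we can fix $\xi\le1/4$ with $\xi R<1$ such that, for
large $n$, at most $e^{l/8}$ vectors of $\U^n$ have weight at most $\xi l$.

Multiplication by a nonzero scalar preserves the distribution of a step.
Hence $A\uu$ is a sum of $t\equiv w(\uu)\tau$ independent steps, and $t$ is
even. Let $\omega$ be a nontrivial additive character of $\GFq$. Its
average over the nonzero elements is $-1/(q-1)$, so the Fourier coefficient
of one step at $\vv\in\U^l$ is
\[
 \lambda_{\vv}=1-\frac{q\,w(\vv)}{(q-1)l}.
\]
By Fourier inversion, for every $\cc$,
\[
 P(A\uu=\cc)=q^{-l}\sum_{\vv}\omega(-\vv\cdot\cc)\lambda_{\vv}^t
 \le q^{-l}\sum_{\vv}\lambda_{\vv}^t=P(A\uu=\zero)\equiv\pi(t).
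\]
In particular $\pi(t)\ge1/M_A$. Also $M_A\le q^l/d$, because for $q=2$
every $A\uu$ has even weight.

A nonnegative $\lambda_{\vv}$ is at most $e^{-w(\vv)/l}$. If $q=2$,
complementing $\vv$ changes the sign of $\lambda_{\vv}$, so the negative
coefficients contribute the same as the positive ones. If $q>2$, a negative
coefficient has absolute value at most $1/2$. Summing $e^{-w(\vv)t/l}$ over
all $\vv$, we obtain
\begin{equation}
 \frac d{q^l}\le\frac1{M_A}\le\pi(t)
 \le d\left[\frac{1+(q-1)e^{-t/l}}q\right]^l+2^{-t}.
 \label{eq:walk}
\end{equation}

If $w(\uu)>\xi l$, then $t\ge2l\ln n$, and the right side of
(\ref{eq:walk}) is at most
\[
 q^{-l}\bigl[d(1+qn^{-2})^l+(q2^{-2\ln n})^l\bigr]=(1+o(1))\,d\,q^{-l}.
\]
This proves both $\alpha_A\to1$ and the formula for $M_A$.

For the remaining weights, use
$(1+(q-1)e^{-x})/q\le(1+e^{-x})/2\le1-\min\{x,1\}/4$ for $x\ge0$. Then
(\ref{eq:walk}) gives
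\[
 \pi(t)\le2e^{-\min\{t,l\}/4}+2^{-t}\le3e^{-t/4}+2e^{-l/4}.
\]
Since $\tau\ge8\ln n$, we have $e^{-t/4}\le n^{-2w(\uu)}$, and so
\[
 \beta_A\le3\bigl[(1+qn^{-2})^n-1\bigr]+2e^{-l/8}\to0.
\]
By linearity, $p_A(\uu,\uu')=P(A(\uu-\uu')=\zero)$. Thus (\ref{eq:N}) holds
with $\N_A(\uu)\equiv\{\uu':1\le w(\uu-\uu')\le\xi l\}$, and
Lemma~\ref{lem:nbr} completes the proof.
\eop

\subsection{Proof of Theorem \ref{thm:sw}}
\label{sec:pf-sw}

Fix the source output $(\xx,\yy)$. Except with probability
$\beta_A+\beta_B$, no neighbor of $\xx$ has the label $A\xx$ and no
neighbor of $\yy$ has the label $B\yy$. An error then requires another pair
$(\xx',\yy')$ with the same labels, at least as likely as $(\xx,\yy)$, with
$\xx'\notin\N_A(\xx)$ and $\yy'\notin\N_B(\yy)$. At most
$1/\mu_{X|Y}(\xx|\yy)$ pairs that are this likely have $\yy'=\yy$, at most
$1/\mu_{Y|X}(\yy|\xx)$ have $\xx'=\xx$, and there are at most
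$1/\mu_{XY}(\xx,\yy)$ in all. By (\ref{eq:N}), the conditional error
probability is at most
\[
 \beta_A+\beta_B
 +\frac{\alpha_A}{M_A\,\mu_{X|Y}(\xx|\yy)}
 +\frac{\alpha_B}{M_B\,\mu_{Y|X}(\yy|\xx)}
 +\frac{\alpha_A\alpha_B}{M_AM_B\,\mu_{XY}(\xx,\yy)}.
\]
By the law of large numbers and the three rate conditions, this tends to
zero in probability.
\eop

\subsection{Proof of Theorem \ref{thm:gp}}

Declare a failure if the decoded message is wrong, or if the bin of $\cc$
or of $\hcc$ is empty.

The pair $AB$ has rate $H(W|Z)-\e$, and $(\cc,\mm)$ is a uniform label of
it. Reverse the first encoder by Lemma~\ref{lem:rev} with $\VV=\ZZ$, and
fix the integer $K$. Now $(\cc,\mm)=(A\WW^*,B\WW^*)$, where $(\ZZ,\WW^*)$
is $\e$-dominated and independent of $(A,B,\hA,\hcc)$.

By (\ref{eq:gp1}) we may reverse the second encoder, with
$\VV=(\ZZ,\WW^*)$ and $\e'=\ehA$. Now $\hcc=\hA\XX^*$, and
$(\ZZ,\WW^*,\XX^*)$ is $(\e+2\ehA)$-dominated and independent of the
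functions. The same is then true of $(\WW^*,\YY)$, where $\YY$ is the
channel output.

Neither bin is empty now. By (\ref{eq:gp2}) and Lemma~\ref{lem:dec},
$g_A(A\WW^*|\YY)=\WW^*$ with probability tending to one, in which case the
decoder outputs $B\WW^*=\mm$.

If $X$ is a function of $(Z,W)$, skip the second reversal. Then
$(\WW^*,\YY)$ is $\e$-dominated, and the last step applies as before.
\eop

\subsection{Proof of Theorem \ref{thm:wz}}

Fix $r>2\sqrt{\eA}$. Declare a failure if the decoder does not recover the
encoder's sequence $\yy$, or if the average of $\rho(x_i,\psi(y_i,z_i))$
exceeds $D+r\rho_{\max}$.

Since $\mu_{Y|XZ}=\mu_{Y|X}$, we may reverse the encoder with
$\VV=(\XX,\ZZ)$. Now $\cc=A\YY^*$, and $(\XX,\YY^*,\ZZ)$ is $\eA$-dominated
and independent of $AB$. The rate of $AB$ is $H(Y|Z)+\eB-\eA$, so by
Lemma~\ref{lem:dec} the first kind of failure has vanishing probability. So
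does the second, by Lemma~\ref{lem:tail} with
$\phi=\rho(x,\psi(y,z))/\rho_{\max}\in[0,1]$, or trivially if $r>1$ or
$\rho_{\max}=0$.

Hence the original code fails with vanishing probability, and its expected
distortion is at most $D+r\rho_{\max}+o(1)$. Take $r$ close to
$2\sqrt{\eA}$.
\eop

\subsection{Proof of Theorem \ref{thm:oho}}
\label{sec:pf-oho}

Since $\mu_{Z|XY}=\mu_{Z|Y}$, we may reverse the second encoder with
$\VV=(\XX,\YY)$. Now $\cc=A\ZZ^*$, and $(\XX,\ZZ^*)$ is $\eA$-dominated and
independent of the functions. The rate of $AB$ is $H(Z)+\eB-\eA$. Two
applications of Lemma~\ref{lem:dec} show that
$g_{AB}(A\ZZ^*,B\ZZ^*)=\ZZ^*$ and $g_{\hB}(\hB\XX|\ZZ^*)=\XX$ with
probability tending to one.
\eop

\section{Conclusion}

We have reproved the hash property of sparse matrices and the coding
theorems of \cite{MM}. The argument rests on one observation: an ML encoder
can be analyzed as if it chose its output from a short list without looking
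at the hash function. Reversals can be composed, as in the Gel'fand-Pinsker
proof, so the same lemmas apply to other codes that use several ML encoders
in succession.

\appendix[Comparison of the Conditions]

The proofs above do not depend on this appendix. Its purpose is to derive
the statements of \cite{MM} from ours.

\subsection*{The conditions of \cite{MM} imply ours}

Theorem~\ref{thm:sw} has the rate conditions of \cite[Theorem 3]{MM}. The
other theorems there use the function
\[
 \zeta_{\U}(\gamma)\equiv s\Bigl(\log|\U|+\frac s2-\log s\Bigr),
 \qquad s\equiv\sqrt{2\gamma}.
\]
The minimum of $s/2-\log s$ is attained at $s=2/\ln2$ and exceeds $-0.1$.
So for $|\U|\ge2$,
\begin{equation}
 \zeta_{\U}(3\gamma)\ge0.9\sqrt{6\gamma}\log|\U|\ge2\sqrt\gamma\log|\U|.
 \label{eq:zeta}
\end{equation}

The Wyner-Ziv and lossy coding theorems \cite[Theorems 6 and 7]{MM} assume
$\eB>\eA+2\zeta_{\Y\times\Z}(3\eA)$. By (\ref{eq:zeta}), this implies the
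condition of Theorem~\ref{thm:wz}. Our distortion bound implies theirs,
which is $D+3|\X||\Y||\Z|\rho_{\max}\sqrt{\eA}$.

The One-helps-one theorem \cite[Theorem 8]{MM} assumes
$\eB>\eA+\zeta_{\Z}(3\eA)$ and $\ehB>2\zeta_{\X\times\Z}(3\eA)$. By
(\ref{eq:zeta}), these imply the conditions of Theorem~\ref{thm:oho}.

The Gel'fand-Pinsker theorem \cite[Theorem 5]{MM} assumes
\begin{equation}
 \e\le\sqrt{6\e}\log(|\Z||\W|)<\eA,\qquad
 2\zeta_{\Y\times\W}(6\ehA)<\eA,
 \label{eq:old}
\end{equation}
where $\e=\eB-\eA$ is taken to be positive in its proof. With
(\ref{eq:zeta}), these give
\[
 4(\e+2\ehA)(\log|\W|)^2<\Bigl(\frac23+\frac14\Bigr)\eA^2,
\]
which implies (\ref{eq:gp2}). The channel coding theorem
\cite[Theorem 4]{MM} assumes the first condition in (\ref{eq:old}), which
suffices for the last part of Theorem~\ref{thm:gp}.

It remains to discuss (\ref{eq:gp1}). The proof of \cite[Theorem 5]{MM}
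uses, in its notation, the inequality
$\eta_{\X|\Z\W}(\gamma'|\gamma+2\e)\le\ehA-(\log\kappa)/2n$. The left side
is at least $\sqrt{2(\gamma+2\e)}\log|\X|$ with $\gamma>0$, so that proof
requires (\ref{eq:gp1}). However, (\ref{eq:old}) allows $\ehA$ to be
arbitrarily small for fixed $\e$.

\subsection*{Condition (\ref{eq:gp1}) cannot be dropped}

We show that (\ref{eq:old}) alone is insufficient when ties are resolved
lexicographically. Let $|\Z|=1$ and let $W$ be binary with $P(W=1)=1/3$.
Let $X=0$ if $W=0$, and let $X$ be uniform on $\{1,\ldots,k\}$ if $W=1$.
Let $Y=\chi(X\ne0)$. Take $\eA=1/4$, $\e=1/100$, and $\ehA$ small enough
for (\ref{eq:old}), which does not involve $k$. Then $R_A=1/4$ and
$R_A+R_B=H(W)-\e>1/2$.

Choose $p<1/3$ such that the set $\T$ of nonzero words in $\{0,1\}^n$ of
weight at most $pn$ is exponentially larger than $M_AM_B$. Let $\T'$ be the
set of words in $\X^n$ of weight at most $pn$. Choose $k$ with
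$1+p\log k<\frac13\log k-\ehA$, so that $\T'$ is exponentially smaller than
$M_{\hA}$. Define three ensembles.
\begin{itemize}
\item $A$ is a uniformly random binary matrix, conditioned on every bin
containing at least $|\T|/(2M_A)$ words of $\T$. By Chebyshev's inequality,
this condition fails with probability at most $4M_A^2/|\T|$.
\item $B$ is a uniformly random function, conditioned on every bin of $AB$
meeting $\T$, for every such $A$. This fails with probability at most
$2^{n^2+n}\exp(-|\T|/(2M_AM_B))$.
\item $\hA$ is a uniformly random function, conditioned on every bin
containing at most $n$ words of $\T'$. This fails with probability at most
$M_{\hA}(|\T'|/M_{\hA})^n$.
\end{itemize}
All three failure probabilities tend to zero. The conditioning therefore
multiplies collision probabilities by at most $1+o(1)$, and the three
ensembles and the pair $AB$ have the hash property.

For any choice of functions and labels, $\ww=g_{AB}(\cc,\mm)$ has weight at
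most $pn$. If $\xx=g_{\hA}(\hcc|\ww)$ has positive probability given $\ww$,
then it is one of at most $n$ words of $\T'$ in the bin of $\hcc$.
Otherwise all words in that bin are tied, and $\xx$ does not depend on
$\mm$. So the encoder uses at most $n+1$ channel inputs, and the error
probability is at least $1-(n+1)/M_B$, which tends to one.

\begin{thebibliography}{99}

\bibitem{MM}
J.~Muramatsu and S.~Miyake, ``Hash property and coding theorems for sparse
matrices and maximum-likelihood coding,'' {\em IEEE Trans. Inf. Theory},
vol.~56, no.~5, pp.~2143--2167, 2010; arXiv:0801.3878.

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information
sources,'' {\em IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
parameters,'' {\em Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.

\bibitem{WZ}
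A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding
with side information at the decoder,'' {\em IEEE Trans. Inf. Theory},
vol.~22, no.~1, 1976.

\bibitem{Wy}
A.~D. Wyner, ``On source coding with side information at the decoder,''
{\em IEEE Trans. Inf. Theory}, vol.~21, no.~3, 1975.

\bibitem{AK}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a
converse for degraded broadcast channels,'' {\em IEEE Trans. Inf. Theory},
vol.~21, no.~6, 1975.

\bibitem{RR}
J.~M. Renes and R.~Renner, ``Noisy channel coding via privacy amplification
and information reconciliation,'' {\em IEEE Trans. Inf. Theory}, vol.~57,
no.~11, 2011.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output
statistics of random binning,'' arXiv:1203.0730.

\bibitem{CRNG}
J.~Muramatsu, ``Channel coding and lossy source coding using a constrained
random number generator,'' arXiv:1302.0951.

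\bibitem{MM16}
J.~Muramatsu and S.~Miyake, ``Construction of a channel code from an
arbitrary source code with decoder side information,'' arXiv:1601.05879.

\bibitem{LLL}
C.~W. Ling, Y.~Liu, and C.~T. Li, ``Weighted parity-check codes for
channels with state and asymmetric channels,'' arXiv:2201.10171.

\bibitem{HR}
T.~Holenstein and R.~Renner, ``On the randomness of independent
experiments,'' {\em IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.

\bibitem{MMs}
J.~Muramatsu and S.~Miyake, ``Construction of Slepian-Wolf source code and
broadcast channel code based on hash property,'' arXiv:1006.5271.

\bibitem{Dia}
P.~Diaconis, {\em Group Representations in Probability and Statistics}.
Hayward, CA: Institute of Mathematical Statistics, 1988, ch.~3.

\bibitem{NR}
A.~Naor and O.~Regev, ``An integer parallelotope with small surface area,''
arXiv:2301.02862.

\bibitem{CW}
J.~L. Carter and M.~N. Wegman, ``Universal classes of hash functions,''
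{\em J. Comput. Syst. Sci.}, vol.~18, no.~2, 1979.

\bibitem{Mac}
D.~J.~C. MacKay, ``Good error-correcting codes based on very sparse
matrices,'' {\em IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\end{thebibliography}

\end{document}
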